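# Short proofs of the Kim–Koberda embedding theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kim and Koberda proved that every finite induced subgraph $\Lambda$ of the extension graph $\Gamma^e$ gives an embedding of right-angled Artin groups $A(\Lambda)\to A(\Gamma)$. Conversely, they proved that any such embedding places $\Lambda$ in the clique graph of $\Gamma^e$. We prove the first theorem by writing down a left inverse. We deduce the second, in its strong form, from the first, the description of centralizers, and a computation in the free group of rank two. We assume only the normal form theorem and the basic facts about the tree of an HNN extension.

## 1. Introduction

Graphs are simplicial, and we identify a set of vertices with the subgraph it induces. We write $\Lambda\le X$ if $\Lambda$ is isomorphic to an induced subgraph of $X$. The right-angled Artin group $A(X)$ is generated by the vertices of $X$, subject to the relations that adjacent vertices commute.

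Throughout, $\Gamma$ is a finite graph with vertex set $V$, and $G=A(\Gamma)$. The vertices of the *extension graph* $\Gamma^e$ are the conjugates in $G$ of elements of $V$. Two distinct vertices are adjacent when they commute. Let $\pi\colon A(\Gamma^e)\to G$ send each vertex to itself. The vertices of the *clique graph* $\Gamma^e_k$ are the nonempty cliques of $\Gamma^e$. Two distinct cliques are adjacent when their union is a clique.

The two main theorems of Kim and Koberda [KK, Theorems 1.3, 1.4 and 4.3] are as follows.

**Theorem A.** *Let $\Lambda$ be a finite induced subgraph of $\Gamma^e$. For all sufficiently large $N$, the map $x\mapsto x^N$ on vertices extends to an embedding $A(\Lambda)\to G$.*

**Theorem B.** *Let $\Lambda$ be a finite graph such that $A(\Lambda)$ embeds in $G$. Then $\Lambda\le\Gamma^e_k$. Moreover, there is a homomorphism $\psi\colon A(\Lambda)\to A(\Gamma^e)$ such that:*

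1. *$\pi\circ\psi$ is injective;*
2. *for each vertex $v$, the element $\psi(v)$ is a product of nonzero powers of the vertices of a nonempty clique $K_v$;*
3. *$K_v\not\subseteq K_w$ whenever $v\ne w$.*

### Previous proofs

* **Mapping class groups.** The proofs in [KK] embed $G$ in a mapping class group and apply a theorem of Koberda [Ko] or of Clay–Leininger–Mangahas [CLM]. Theorem B also uses pseudo-Anosov maps on subsurfaces and Servatius' centralizer theorem [Sv].
* **Doubling.** Theorem A also follows from two facts. Doubling a graph along a star gives a subgroup of index two, and every finite induced subgraph of $\Gamma^e$ embeds in an iterated double. The second fact is stated without proof in [KK]. Kim, Koberda and Lee [KKL] prove it using a universal sequence of doubles, canonical expressions for words, and a map that inflates exponents.
* **Quasi-median graphs.** Genevois [G1, §8.5], [G2] reproved the results of [KK] without surfaces and extended them to graph products. He uses the theory of hyperplanes in quasi-median graphs and a ping-pong lemma for graph products.
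* **Hierarchical hyperbolicity.** Oh and Park [OP1] recover Theorem A, with undistorted image, from a theorem on hierarchically hyperbolic groups. They study embedding obstructions in that setting in [OP2].

The doubling and quasi-median proofs are the simplest earlier ones that I know. Among related results, the converse of Theorem A is false in general [CDK], and the condition $\Lambda\le\Gamma^e$ is decidable [CR]. For square-free $\Gamma$, Theorem A extends to disjoint cliques [AGH].

### What is new

There are two new arguments.

1. **A left inverse (§3).** We label the edges of the Cayley graph of $G$ so that reading along $x^N$ gives $x$. Theorem A follows by checking one square and one path. There is no ping-pong, no sequence of doubles, and no analysis of words in the elements $x^N$.
2. **Theorem A supplies the hard step of Theorem B (§4).** That step replaces the pure factors of group elements by vertices of $\Gamma^e$, and it is where [KK] uses pseudo-Anosov maps. We use Theorem A to reduce it to the fact that neither $a$ nor $b$ commutes with $aba^{-1}$ in the free group $F(a,b)$.

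The first argument also gives undistortion and an optimal uniform bound on $N$ (§7). I have not found this bound in the literature.

Several ingredients are borrowed. Reading hyperplane labels along paths is the standard way to map the fundamental group of a special cube complex to a right-angled Artin group [CW, HW]. Our left inverse is in the spirit of the canonical retraction of [HW]. The move in §4 is Kim's co-contraction [Ki]. Section 5 is Servatius' theorem, which we prove in full by a short tree argument. The final assembly in §6 follows [KK].

## 2. Standard facts

For $T\subseteq V$, let $G_T=\langle T\rangle$, and let $T^\perp$ be the set of vertices adjacent to every vertex of $T$. Killing the generators outside $T$ defines a retraction $\rho_T\colon G\to G_T$. These retractions show that
$$G_T\cong A(T),\qquad G_T\cap G_U=\rho_T(G_U)=G_{T\cap U},\qquad G_{T\cup T^\perp}=G_T\times G_{T^\perp}.$$
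A set of vertices is *anticonnected* if it is nonempty and connected in the complement graph. We write $|g|$ for word length and $C(g)$ for the centralizer in $G$.

We use two standard results.

**Normal forms** ([Gr]; see also [HsW]). Call a word $v_1^{e_1}\cdots v_n^{e_n}$, with $v_i\in V$ and $e_i\neq0$, *reduced* if any two syllables on the same vertex are separated by a syllable that does not commute with that vertex. Merging syllables turns any word into a reduced one without increasing $\sum|e_i|$.

The theorem says that a nonempty reduced word is nontrivial in $G$. If no $e_i$ is divisible by $N$, the word is also nontrivial in the graph product of cyclic groups $G/H_N$, where $H_N$ is the normal closure of $\{v^N:v\in V\}$. In particular, $H_N$ contains no nontrivial element of length less than $N$.

**Trees** ([Se, §§I.5–I.6]). An HNN extension acts without inversions on a tree. The vertex stabilizers are the conjugates of the base group, and the edge stabilizers are the conjugates of the associated subgroup. An element that fixes no vertex acts as a nontrivial translation on a unique invariant line.

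## 3. Proof of Theorem A

Choose $r\ge1$ so that every $x\in\Lambda$ can be written as $pvp^{-1}$ with $v\in V$ and $|p|\le r$. Let $N>8r+4$ and $H=H_N$. For $x,y\in\Lambda$, the elements $x^{-1}y$ and $[x,y]$ have length less than $N$. Hence:

> $(\ast)$ Distinct vertices of $\Lambda$ are distinct modulo $H$, and vertices of $\Lambda$ that commute modulo $H$ commute in $G$.

The map $x\mapsto x^N$ defines a homomorphism $\iota\colon A(\Lambda)\to H$. We construct a left inverse.

**The labels.** Let $\varepsilon_v\colon G\to\mathbb Z$ be the exponent sum of $v\in V$. Label the edge $g\to gv$ of the Cayley graph of $G$ by the generator $x$ of $A(\Lambda)$ if
$$gvg^{-1}\equiv x \pmod H\qquad\text{and}\qquad \varepsilon_v(g)\equiv r\pmod N .$$
By $(\ast)$ there is at most one such $x$. If there is none, label the edge by $1$. The labels are invariant under left multiplication by $H$. A path *reads* the product of its labels in $A(\Lambda)$, where an edge crossed backwards contributes the inverse of its label.

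**Squares read $1$.** Let $u,v\in V$ be adjacent, and consider the square with corners $g,gu,guv,gv$. Replacing $g$ by $gu$ changes neither $gvg^{-1}$ nor $\varepsilon_v(g)$. So the two $v$-edges have the same label, and likewise the two $u$-edges. Since $gug^{-1}$ and $gvg^{-1}$ commute, $(\ast)$ shows that these two labels commute in $A(\Lambda)$. The boundary of the square therefore reads $1$.

These squares are the defining relations of $G$, so all paths from $1$ to $g$ read the same element $c(g)\in A(\Lambda)$. By $H$-invariance,
$$c(hg)=c(h)\,c(g)\qquad(h\in H,\ g\in G).$$
In particular, $c|_H$ is a homomorphism.

**The element $x^N$ reads $x$.** Write $x=pvp^{-1}$ with $|p|\le r$. Every edge $g\to gu$ on a shortest path from $1$ to $p$ satisfies $-r\le\varepsilon_u(g)\le r-1$. As $N>2r$, all these edges have label $1$, so $c(p)=1$.

Each of the $N$ edges $g\to gv$ of the path $p,pv,\dots,pv^N$ satisfies $gvg^{-1}=x$, and exactly one satisfies $\varepsilon_v(g)\equiv r \pmod N$. Thus
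$$c(x^N)=c(x^N)\,c(p)=c(x^Np)=c(pv^N)=x .$$
So $c\circ\iota$ is the identity, and $\iota$ is injective. ∎

## 4. Contracting sets to vertices

**Lemma 1.** *Let $Y$ be a finite graph. Suppose each vertex $y$ is assigned a finite anticonnected set $S_y\subseteq\Gamma^e$ so that, for $y\neq y'$:*

*(i) if $y,y'$ are adjacent, every vertex of $S_y$ is adjacent to every vertex of $S_{y'}$;*

*(ii) otherwise, some vertex of $S_y$ fails to commute with some vertex of $S_{y'}$.*

*Then $Y\le\Gamma^e$.*

*Proof.* Induct on $\sum|S_y|$. If all the sets are singletons, they form an induced copy of $Y$. Otherwise some $S_y$ contains noncommuting vertices $a,b$. Let $Z$ be the union of all the sets, and let $\iota\colon A(Z)\to G$, $z\mapsto z^N$, be an embedding given by Theorem A. Put
$$d=a^Nba^{-N}\in\Gamma^e .$$
We claim that for every $f\in Z$:

1. if $f$ is adjacent to $a$ and $b$, then it is adjacent to $d$;
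2. if $f$ commutes with $d$, then it commutes with $a$ and $b$.

For (1), conjugate the edge $\{f,b\}$ by $a^N$.

For (2), the element $\iota(f)=f^N$ commutes with $\iota(aba^{-1})=d^N$, so $f$ commutes with $aba^{-1}$ in $A(Z)$. Suppose $f$ fails to commute with one of $a,b$. Send $f$ to the other one, fix $a$ and $b$, and kill all remaining generators. This defines a homomorphism $A(Z)\to F(a,b)$, also when $f\in\{a,b\}$. It follows that $a$ or $b$ commutes with $aba^{-1}$ in $F(a,b)$, which is false.

Now replace $S_y$ by $(S_y\setminus\{a,b\})\cup\{d\}$, leaving the other sets unchanged. Condition (i) persists by (1). By (2), any vertex of $Z$ that fails to commute with $a$ or with $b$ fails to commute with $d$. So (ii) persists, and the new set is anticonnected. It is smaller than $S_y$, which completes the induction. ∎

## 5. Centralizers

If an element of $G_T$ is conjugate into $G_U$, then applying $\rho_T$ shows that it is conjugate into $G_{T\cap U}$. Hence for each $g\in G$ there is a smallest set $\sigma(g)\subseteq V$ such that $g$ is conjugate into $G_{\sigma(g)}$. Note that $\rho_U(g)=1$ whenever $U\cap\sigma(g)=\varnothing$.

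**Lemma 2** (Servatius). *Let $g\in G_T$, where $T=\sigma(g)$.*

*(a) $C(g)\subseteq G_T\times G_{T^\perp}$.*

*(b) If $T$ is anticonnected, then $C(g)\cap G_T$ is infinite cyclic.*

*Proof.* For each $t\in V$, the group $G$ is an HNN extension of $G_{V\setminus\{t\}}$, with stable letter $t$ centralizing $G_{\{t\}^\perp}$. Let $X_t$ be its tree. An element $h$ fixes a vertex of $X_t$ exactly when $t\notin\sigma(h)$. It fixes an edge exactly when $t\in\sigma(h)^\perp$.

(a) Let $t\notin T\cup T^\perp$. Then $g$ fixes the base vertex of $X_t$ and no edge, so it fixes no other vertex. Therefore $C(g)$ fixes the base vertex, that is, $C(g)\subseteq G_{V\setminus\{t\}}$. Intersect over all such $t$.

(b) Let $t\in T$. Then $g$ translates a unique line in $X_t$. Every element commuting with $g$ acts on this line by a translation, so we get a nonzero homomorphism $C(g)\cap G_T\to\mathbb Z$.

Let $h$ be in its kernel and put $U=\sigma(h)$. As $h$ fixes a vertex, $U\subseteq T\setminus\{t\}$. Applying (a) to a conjugate of $h$ shows that $g$ is conjugate into $G_{U\cup U^\perp}$, so $T\subseteq U\cup U^\perp$. Since $T$ is anticonnected and $U\subsetneq T$, this forces $U=\varnothing$. Thus $h=1$. ∎

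Call $u\in G$ *pure* if $T=\sigma(u)$ is anticonnected and, for some $p\in G$,
$$u\in pG_Tp^{-1}\qquad\text{and}\qquad C(u)=\langle u\rangle\times pG_{T^\perp}p^{-1}.$$
Fix such a $p$ and put $S_u=pTp^{-1}$. This is a finite anticonnected subset of $\Gamma^e$, and $u\in\langle S_u\rangle$.

**Lemma 3.** *(a) Every $g\in G$ is a product of powers of pure elements that are central in $C(g)$.*

*(b) If pure elements $u,u'$ commute and $\langle u\rangle\ne\langle u'\rangle$, then every vertex of $S_u$ is adjacent to every vertex of $S_{u'}$.*

*Proof.* (a) Conjugate so that $g\in G_T$ with $T=\sigma(g)$. Let $T_1,\dots,T_m$ be the maximal anticonnected subsets of $T$, and write $g=g_1\cdots g_m$ in $G_T=\prod G_{T_i}$. Then $\sigma(g_i)=T_i$. Indeed, if $qg_iq^{-1}\in G_U$ with $U\subsetneq T_i$, then $\rho_{T_i}(q)$ conjugates $g$ into $G_{(T\setminus T_i)\cup U}$, contrary to the minimality of $T$.

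By Lemma 2, $C(g_i)=\langle u_i\rangle\times G_{T_i^\perp}$ for some $u_i\in G_{T_i}$ of which $g_i$ is a power. It follows that $\sigma(u_i)=T_i$ and $C(u_i)=C(g_i)$, so $u_i$ is pure. By Lemma 2(a),
$$C(g)=\langle u_1\rangle\times\dots\times\langle u_m\rangle\times G_{T^\perp},$$
and each $u_i$ is central in this group.

(b) We first prove the following.

> $(\dagger)$ Let $u$ be pure, and let $h\in C(u)\setminus\langle u\rangle$ with $\sigma(h)$ anticonnected. Then $\sigma(h)\subseteq\sigma(u)^\perp$, and $h$ commutes with every element of $S_u$.

Conjugate so that $S_u=T=\sigma(u)$, and write $h=u^nk$ with $1\ne k\in G_{T^\perp}$. The set $\sigma(h)$ lies in $T\cup T^\perp$, and it meets $T^\perp$ because $\rho_{T^\perp}(h)=k\neq1$. Being anticonnected, it lies in $T^\perp$. Hence $u^n=\rho_T(h)=1$ and $h=k$. This proves $(\dagger)$.

By symmetry, assume $u'\notin\langle u\rangle$. Let $s\in S_u$. By $(\dagger)$, $s$ commutes with $u'$, and $\sigma(u)\cap\sigma(u')=\varnothing$. Since $\sigma(s)$ is a single vertex of $\sigma(u)$, we have $s\notin\langle S_{u'}\rangle$. So $(\dagger)$ applies again, to the pure element $u'$ and $h=s$. Thus $s$ commutes with, and is distinct from, every vertex of $S_{u'}$. ∎

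## 6. Proof of Theorem B

Let $\varphi\colon A(\Lambda)\to G$ be an embedding. For each vertex $v$, write $\varphi(v)$ as in Lemma 3(a), and call the pure elements used the *factors* of $v$. Choose the factors so that any two generating the same cyclic subgroup are equal. Let $Y$ be the finite graph on all the factors, with distinct factors adjacent when they commute.

The sets $S_u$, for $u\in Y$, satisfy condition (i) of Lemma 1 by Lemma 3(b). They satisfy (ii) because $u\in\langle S_u\rangle$. So there is an isomorphism $j$ from $Y$ onto an induced subgraph of $\Gamma^e$.

Suppose $v,w\in\Lambda$ are equal or adjacent. Each factor of $v$ is central in $C(\varphi(v))$, so it lies in $C(\varphi(w))$, and so it commutes with each factor of $w$. The chosen products therefore define a homomorphism $\lambda\colon A(\Lambda)\to A(Y)$. It is injective, because its composition with the natural map $A(Y)\to G$ is $\varphi$. Each $\lambda(v)$ is a product of nonzero powers of the vertices of a nonempty clique $L_v\subseteq Y$.

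Among all embeddings $\lambda\colon A(\Lambda)\to A(Y)$ of this form, choose one that minimizes $\sum|L_v|$. We have
$$v\text{ and }w\text{ commute}\iff L_v\cup L_w\text{ is a clique}. \tag{1}$$
Indeed, if the union is a clique, then $\lambda(v)$ and $\lambda(w)$ commute, and $\lambda$ is injective. If not, take noncommuting vertices $a\in L_v$ and $b\in L_w$. The retraction $A(Y)\to F(a,b)$ sends $\lambda(v)$ and $\lambda(w)$ to nonzero powers of $a$ and $b$ respectively, so they do not commute.

Suppose $L_v\subseteq L_w$ with $v\ne w$. Pick $a\in L_v$, and let $m$ and $n$ be its exponents in $\lambda(v)$ and $\lambda(w)$. Define endomorphisms $\tau,\mu$ of $A(\Lambda)$ that fix all vertices except $w$, by
$$\tau(w)=wv^{-n},\qquad \mu(w)=w^m .$$
By (1), every vertex commuting with $w$ commutes with $v$. So $\tau$ is well defined, with inverse $w\mapsto wv^n$. The map $\mu$ is injective because it preserves reduced words. The embedding $\lambda\circ\mu\circ\tau$ agrees with $\lambda$ on all vertices except $w$. It sends $w$ to $\lambda(w)^m\lambda(v)^{-n}$, which involves only $L_w\setminus\{a\}$. This contradicts minimality.

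Thus no clique $K_v=j(L_v)$ is contained in another. In particular these cliques are distinct, and by (1) they span an induced copy of $\Lambda$ in $\Gamma^e_k$.

Finally, let $\psi$ be $\lambda$ followed by the homomorphism $A(Y)\to A(\Gamma^e)$, $y\mapsto j(y)^N$. For large $N$, Theorem A shows that $\pi\circ\psi$ is injective. ∎

## 7. Complements

This section is not needed for Theorems A and B.

**Proposition 4.** *Let $r\geq 1$ be as in §3. Then $x\mapsto x^N$ gives an undistorted embedding $A(\Lambda)\to G$ for every $N\ge2r+1$. For each $r$ there is an example in which the map is not injective for $N=2r$.*

*Proof.* Section 3 used only $(\ast)$ and $N>2r$, so we check $(\ast)$ for $N>2r$. Let $x=pup^{-1}$ and $y=qvq^{-1}$, with $u,v\in V$ and $|p|,|q|\le r$. Let $w$ be a shortest element of the double coset $C(u)\,p^{-1}q\,C(v)$. Then $|w|\le2r$, and the pair $(x,y)$ is conjugate to $(u,wvw^{-1})$. If $w=1$, the normal form theorem gives $(\ast)$ for this pair at once.

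Otherwise, write $w$ as a reduced word of length $|w|$. We claim that the commutator
$$u\cdot w\cdot v\cdot w^{-1}\cdot u^{-1}\cdot w\cdot v^{-1}\cdot w^{-1}$$
is reduced. If not, it has two syllables on some vertex $t$ with only syllables commuting with $t$ between them. They do not lie in the same copy of $w^{\pm1}$. There are two cases.

* One of them lies in a copy of $w^{\pm1}$. Then it can be moved to an end of that copy, and it commutes with the letter $u^{\pm1}$ or $v^{\pm1}$ next to that end. Deleting it shortens $w$ within the double coset.
* Neither does. Then $t\in\{u,v\}$ and a whole copy of $w^{\pm1}$ lies between them. So $w\in C(t)$, and the double coset contains $1$.

Both cases contradict the choice of $w$. The commutator is therefore reduced, and its exponents have absolute value at most $2r<N$. So $x$ and $y$ do not commute modulo $H_N$, and in particular they are distinct modulo $H_N$. This proves $(\ast)$.

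Each edge reads at most one letter, so $|c(g)|\le|g|$. Hence $|h|\le|\iota(h)|\le(N+2r)|h|$ for all $h\in A(\Lambda)$, which is undistortion.

For the example, take $G=F(a,b)$ and the edgeless graph on $a$, $x=a^{-r}ba^r$ and $y=a^rba^{-r}$. When $N=2r$ we have $a^Nx^Na^{-N}=y^N$. ∎

Lemma 1 also gives a short route to the triangle-free classification in [KK].

**Corollary 5** (Kim–Koberda). *If $\Gamma$ is triangle-free and $\Lambda$ is finite, then $A(\Lambda)$ embeds in $G$ if and only if $\Lambda\le\Gamma^e$.*

*Proof.* One direction is Theorem A. For the other, take $\psi$ and $K_v$ from §6, and put $Z=\bigcup K_v$. Vertices of $\Gamma^e$ are pure by Lemma 2(a). By $(\dagger)$, $\sigma$ sends adjacent vertices of $\Gamma^e$ to adjacent vertices of $\Gamma$. Hence $\Gamma^e$ is triangle-free and $|K_v|\le2$. Since no $K_w$ is contained in another, a vertex $v$ with $|K_v|=2$ is isolated in $\Lambda$. We may assume that there is such a vertex $v_0$ and that $\Lambda\neq\{v_0\}$, as otherwise the conclusion is immediate.

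If $Z$ is anticonnected, apply Lemma 1 with $S_v=Z$ when $|K_v|=2$ and $S_v=K_v$ otherwise.

If not, $Z$ is a triangle-free join, so it is complete bipartite and $A(Z)$ is a direct product of two free groups. For an edge $\{w,w'\}$ of $\Lambda$, the elements $\psi(w)$ and $\psi(w')$ would lie in different factors. Then $w$ would commute with $v_0w'v_0^{-1}$, which is false because $v_0$ is isolated. So $\Lambda$ is edgeless. By (1), $Z$ contains a noncommuting pair. Apply Lemma 1 with every $S_v$ equal to this pair. ∎
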